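\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Optical control and atom-photon entanglement\\ in a saturated collective atomic recoil laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum statistics of a pumped condensate of $N$ atoms in a ring cavity throughout the saturation of its recoil instability, for $N\to\infty$. Depletion, all momentum orders and cavity loss are retained, and the cavity may start in a non-Gaussian or mixed state. We prove that near the time $\ln N/2\Gamma$, where $\Gamma$ is the growth rate, the correlation functions converge to averages over delayed and rotated copies of a single nonlinear pulse. The weight is an explicit smoothed Husimi function of the injected light, and determines that light completely. Although these limiting correlations are classical, the entanglement between atoms and light is at least $[1-o(1)]\ln N$ for every fixed injected state. For a lossless cavity this is, to leading order, the largest value reached at any time.
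\end{abstract}
\pacs{03.75.-b, 42.50.Pq, 03.67.Bg}
\maketitle

A Bose-Einstein condensate that scatters pump light into a ring cavity amplifies optical and matter waves together. This collective atomic recoil laser (CARL) \cite{CARL,Slama} offers a way to imprint the quantum statistics of light on atoms. Moore and Meystre \cite{MM} showed, in a linearized three-mode model, that an injected coherent field tunes the atomic side modes from thermal to coherent statistics. They also found that it suppresses the violation of the Cauchy-Schwarz inequality, which was their signature of entanglement. The theory has since been extended to collisions \cite{MZM}, to the explicit three-mode state \cite{PCB}, to losses \cite{CPP}, and to tripartite entanglement and nonlocality \cite{PA}. All of these results assume an undepleted condensate, so they cease to apply when a finite fraction of the atoms has been scattered.

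Saturation has been described in mean-field theory \cite{PGB}, and quantum mechanically in few-mode relatives of the problem \cite{Kling,CQ,XR}. The idea that quantum noise selects a random initial condition for a classical pulse comes from the theory of superfluorescence \cite{GH,PSV}. Rigorous counterparts exist for Dicke superradiance \cite{MTC}, and for wave packets near hyperbolic orbits with finitely many degrees of freedom \cite{DBR,Paul,Taboada}. Semiclassical arguments also suggest that entanglement in collective systems saturates at order $\ln N$ \cite{LP}. The usual mean-field limit theorems \cite{Hepp,AN} do not settle these questions for the CARL, because saturation occurs at a time that diverges with $N$.

This Letter carries the quantum theory of the CARL through saturation, with neither linearization nor truncation of the momentum ladder. The main results are the limit law (\ref{limit}) and the entanglement bounds (\ref{lower}) and (\ref{upper}). To our knowledge, neither has been established before. They rest on a depletion estimate with the exact growth exponent, valid for all $N$ and all times, and on a speed limit that forces the atomic momentum to spread over of order $N$ distinct values.

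We consider $N$ noninteracting bosons, all initially at rest. Let $\theta_j$ be the position of atom $j$ multiplied by the two-photon recoil wave number, and $p_j=-i\partial/\partial\theta_j$ its integer momentum. With time $\tau$ in units of the inverse recoil frequency, the Hamiltonian is
\begin{equation}
H=\sum_jp_j^2-\delta\,a^\dag a+\chi\sqrt N\,(a^\dag b+a\,b^\dag),
\label{H}
\end{equation}
where $a$ annihilates a cavity photon and $b=N^{-1}\sum_je^{-i\theta_j}$ is the bunching operator. This is the Hamiltonian of Ref.~\cite{MM} before any c-number substitution. Since $N$ is conserved, the cross-phase modulation is absorbed exactly in the detuning $\delta$. With a field decay rate $\kappa\ge0$, observables evolve under the generator
\[
\cL O=i[H,O]+\kappa\left(a^\dag[O,a]+[a^\dag,O]a\right),
\]
which obeys the product rule
\begin{equation}
\cL(OO')=(\cL O)O'+O\cL O'+2\kappa[a^\dag,O][O',a].
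\label{product}
\end{equation}

The cavity starts in an arbitrary state $\varrho$, the seed, whose photon-number moments are all finite. At fixed $N$ all moments of photon number and momentum then stay finite, since the coupling is linear in $a$ and transfers one unit of momentum. We hold $\chi>0$, $\delta$, $\kappa$ and $\varrho$ fixed as $N$ varies. Constants $C$ may depend on them, but not on $N$ or $\tau$.

For a one-atom operator $o$ we write $\sigma(o)=N^{-1}\sum_jo_j$. The macroscopic observables are $A=a/\sqrt N$ and $\sigma_{kl}=\sigma(|k\rangle\langle l|)=c_k^\dag c_l/N$, where $c_k$ annihilates an atom of momentum $k$. They satisfy exactly
\begin{align}
\cL A&=(i\delta-\kappa)A-i\chi b,\nonumber\\
\cL\sigma_{kl}&=i(k^2-l^2)\sigma_{kl}+i\chi A^\dag(\sigma_{k-1,l}-\sigma_{k,l+1})\nonumber\\
&\quad+i\chi A(\sigma_{k+1,l}-\sigma_{k,l-1}).
\label{eom}
\end{align}
The dynamics is invariant under the rotations $a\to e^{i\vartheta}a$, $c_k\to e^{ik\vartheta}c_k$. These are generated by $a^\dag a+P$, where $P=\sum_jp_j$.

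The three modes of the linear theory correspond to the column $x=(x_a,x_-,x_+)=(A,\sigma_{-1,0},\sigma_{0,1})$. Equations (\ref{eom}) give
\begin{equation}
\cL x=Jx+R,\qquad
J=\begin{pmatrix}i\delta-\kappa&-i\chi&-i\chi\\ i\chi&i&0\\-i\chi&0&-i\end{pmatrix}.
\label{J}
\end{equation}
In terms of the projector $q=1-|0\rangle\langle0|$ and the depleted fraction $u=\sigma(q)$, the remainder is
\begin{align*}
R_a&=-i\chi\,\sigma(qe^{-i\theta}q),\\
R_-&=i\chi A^\dag(\sigma_{-2,0}-\sigma_{-1,1})-i\chi A(u+\sigma_{-1,-1}),\\
R_+&=i\chi A^\dag(\sigma_{-1,1}-\sigma_{0,2})+i\chi A(u+\sigma_{1,1}).
\end{align*}

The eigenvalues of $J$ solve $(\lambda+\kappa-i\delta)(\lambda^2+1)=2i\chi^2$. For $\kappa=0$ we assume operation above threshold, so that they are $\lambda$, $-\lambda^*$ and an imaginary number, with $\mathrm{Re}\,\lambda>0$. For $\kappa>0$ no assumption is needed. No root can then lie on the imaginary axis, and for small $\chi$ the roots are near $i\delta-\kappa$ and $\pm i\pm\chi^2/[\kappa+i(\pm1-\delta)]$. In both cases there is exactly one unstable eigenvalue, $\lambda=\Gamma+i\Omega$. Its left eigenvector defines the unstable amplitude
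\[
z=x_a+r_-x_-+r_+x_+,\qquad r_\pm=\frac{-i\chi}{\lambda\pm i},
\]
and the real part of the eigenvalue equation gives
\begin{equation}
f^2\equiv|r_-|^2=1+|r_+|^2+\kappa/\Gamma .
\label{f}
\end{equation}

We first show that the mean intensities never grow faster than the linear theory predicts. With $\epsilon=e^{\Gamma\tau}/\sqrt N$ and $I=(a^\dag a+1)/N$, we claim that for all $N$, all $\tau\ge0$ and $n=1,2,\ldots$,
\begin{equation}
\av{u}\le C\epsilon^2,\quad \av{I^n}\le C_n\epsilon^2,\quad \av{\sigma(p^2)}\le C(1+\epsilon^2).
\label{apriori}
\end{equation}
The exact exponent is essential, since a larger one would make these bounds useless before saturation begins.

To keep track of sizes, let $m=A^\dag A+u+1/N$, so that $Nm$ is a positive integer. We say that an operator has degree $d$ if it is a finite sum of terms $O$, each of which shifts $Nm$ by a fixed amount and obeys $\|Om^{-d/2}\|\le C$. Degrees add under multiplication and are preserved by adjoints. An operator of degree $d$ has the form $m^{d/4}O'm^{d/4}$ with $\|O'\|\le C$. The operators $A$, $\sigma_{k,0}$ and $\sigma_{0,k}$ with $k\ne0$ have degree 1. For bounded $o$, $\sigma(qoq)$ has degree 2, and also degree 1 because $u\le1$. Hence $x$ has degree 1 and $R$ has degree 2.

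Since $\lambda$ is simple and has the largest real part, there is a matrix $D\ge1$ with $J^\dag D+DJ\le2\Gamma D$. We put $u_2=\sum_{|k|\ge2}\sigma_{kk}$ and introduce the degree-2 operator
\[
M=x^\dag Dx+u_2+u^2+1/N .
\]
Because $x_\pm^\dag x_\pm\ge(1-u)\sigma_{\pm1,\pm1}$, the operator $M'=M-m$ is nonnegative. Moreover,
\[
M^2=m^2+M'^2+2\sqrt m\,M'\sqrt m+[\sqrt m,[\sqrt m,M']].
\]
The double commutator multiplies each term of $M'$ by a factor of size at most $C/(N^2m)$, so its norm is at most $C/N^2$. As $M\ge1/N$, it follows that $m^2\le CM^2$.

Next, Eqs.~(\ref{eom}) give
\begin{align*}
\cL u&=i\chi A^\dag(x_+-x_-)+\mathrm{H.c.},\\
\cL u_2&=i\chi A^\dag(\sigma_{1,2}-\sigma_{-2,-1})+\mathrm{H.c.}
\end{align*}
Thus $\cL(u^2)$, $\cL u_2$ and $x^\dag DR$ all have degree 3. The last term of Eq.~(\ref{product}) does not contribute, because $x$ and $u$ commute with $a$. Therefore $\cL M\le2\Gamma M+Cm^{3/2}$. Using $2m^{3/2}\le tm+m^2/t$ for $t>0$, we obtain, for every $\eta>0$,
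\begin{equation}
\cL M\le(2\Gamma+\eta)M+C_0M^2/\eta .
\label{LM}
\end{equation}

The quadratic term can be removed by a time-dependent cutoff. For $c>0$ let $Z=(1+cM)^{-1}$ and $F=MZ=(1-Z)/c$. Applying Eq.~(\ref{product}) to $Z(1+cM)=1$ yields
\[
\cL Z=-cZ(\cL M)Z+2\kappa c^2Z[M,a]^\dag Z[M,a]Z .
\]
The last term is nonnegative, so $\cL F\le Z(\cL M)Z$. Fix a final time $T$, and choose $\eta=e^{\Gamma(\tau-T)}$ and $c=C_0/(\Gamma\eta)$. Then $\partial_\tau F=\Gamma cZM^2Z$, and Eq.~(\ref{LM}) gives
\begin{align*}
(\partial_\tau+\cL)F&\le Z\left[(2\Gamma+\eta)M+2\Gamma cM^2\right]Z\\
&\le(2\Gamma+\eta)F .
\end{align*}
Since $\int_0^T\eta\,d\tau\le1/\Gamma$ and $\av{M}\le C/N$ initially, we find $\av{F}\le Ce^{2\Gamma T}/N$ at time $T$. At that time $c=C_0/\Gamma$, whatever $T$ is. The function $t/(1+ct)$ is operator monotone and $M\ge u$, so $F\ge u/(1+c)$. This proves the first bound in Eq.~(\ref{apriori}).

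The decomposition $b=x_-+x_++\sigma(qe^{-i\theta}q)$ now gives $\av{b^\dag b}\le C\epsilon^2$. Damping can only decrease $\av{I^n}$. The Schwarz inequality, followed by H\"older's inequality for the commuting operators $I$ and $b^\dag b\le1$, therefore shows that
\begin{align*}
\frac{d}{d\tau}\av{I^n}&\le C_n\av{I^n}^{1/2}\av{I^{n-1}b^\dag b}^{1/2}\\
&\le C_n\av{I^n}^{1-1/2n}\av{b^\dag b}^{1/2n}.
\end{align*}
Integration gives the second bound. Finally, we have $[e^{-i\theta},p^2]=e^{-i\theta}(2p-1)$ and $\sigma(o)^\dag\sigma(o)\le\sigma(o^\dag o)$. Hence $\av{1+\sigma(p^2)}^{1/2}$ grows at a rate of at most $C\av{I}^{1/2}\le C\epsilon$, which proves the third.

We now turn to the statistics of the unstable amplitude. If $Y$ is the sum of $\beta^*a+\beta a^\dag$ and a Hermitian one-body atomic operator, the commutation relations of $e^{iY}$ with $a$ and $a^\dag$ give
\begin{align}
(\partial_\tau+\cL)e^{iY}&=i\int_0^1\!dv\,e^{ivY}[(\partial_\tau+\cL)Y]e^{i(1-v)Y}\nonumber\\
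&\quad-\kappa|\beta|^2e^{iY}.
\label{duhamel}
\end{align}
We apply this to $Y=\sqrt N\,w^*e^{-\lambda\tau}z+\mathrm{H.c.}$, with $w$ a fixed complex number. By Eq.~(\ref{J}), $(\partial_\tau+\cL)Y$ is $\sqrt Ne^{-\Gamma\tau}$ times an operator of degree 2. Conjugation by $e^{ivY}$ changes $A$ and each $q_j$ by $O(N^{-1/2})$ in norm, so it maps $m$ to an operator bounded by $C_wm$. By Eq.~(\ref{apriori}), the integral in Eq.~(\ref{duhamel}) therefore has an expectation value of order $\sqrt Ne^{-\Gamma\tau}\epsilon^2=\epsilon$, and
\[
\frac{d}{d\tau}\av{e^{iY}}=-\kappa|w|^2e^{-2\Gamma\tau}\av{e^{iY}}+O(\epsilon).
\]
At $\tau=0$ the atoms are independent, and they contribute the factor $\exp[-|w|^2(|r_-|^2+|r_+|^2)/2]+O(N^{-1/2})$. Integrating and using Eq.~(\ref{f}), we arrive at
\begin{align}
\av{e^{iY}}&=\widetilde W(w)+O(\epsilon+e^{-2\Gamma\tau}),\label{char}\\
\widetilde W(w)&=\Tr\!\big[\varrho\,e^{i(w^*a+wa^\dag)}\big]\,e^{-(f^2-1/2)|w|^2}.\nonumber
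\end{align}
Here $\widetilde W$ is the characteristic function of the probability density
\begin{equation}
W(\xi)=\int\!\frac{d^2\beta}{\pi}\,\langle\beta|\varrho|\beta\rangle\,
\frac{e^{-|\xi-\beta|^2/(f^2-1)}}{\pi(f^2-1)},
\label{W}
\end{equation}
which is the Husimi function of the seed, smoothed by the noise of the atoms and the mirrors.

Saturation takes place at the times
\[
\tau=\tau_N+s,\qquad\tau_N=\frac{\ln N}{2\Gamma},
\]
for which $\epsilon=e^{\Gamma s}$. From now on we rotate the state by $\vartheta=-\Omega\tau_N$, which removes a known overall phase. The classical counterpart of Eqs.~(\ref{eom}) is obtained by substituting $A\to\cA$ and $\sigma(o)\to\Tr(o\gamma)$, where $\gamma$ is a one-atom density matrix:
\begin{align}
\dot\cA&=(i\delta-\kappa)\cA-i\chi\Tr(e^{-i\theta}\gamma),\nonumber\\
\dot\gamma&=-i\left[p^2+\chi(\cA^*e^{-i\theta}+\cA e^{i\theta}),\gamma\right].
\label{mf}
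\end{align}
We use the same letter for an observable and its classical value. We also write $y=(\cA,\tilde\gamma)$ with $\tilde\gamma=\gamma-|0\rangle\langle0|$, and $\|y\|=|\cA|+\|\tilde\gamma\|_1$. The nonlinearity is bounded and bilinear, and $\gamma$ evolves unitarily. Equations (\ref{mf}) thus define a flow for all $s$, which is real analytic in the initial data.

Our first main result is the following. For each $\xi\neq0$, Eqs.~(\ref{mf}) have a unique density-matrix solution $y_\xi$ such that $\|y_\xi(s)\|=O(e^{\Gamma s})$ and $e^{-\lambda s}z\to\xi$ as $s\to-\infty$. For every real $s$, and every product $O$ of the operators $A$, $A^\dag$ and $\sigma_{kl}$,
\begin{equation}
\lim_{N\to\infty}\av{O}_{\tau_N+s}=\int d^2\xi\,W(\xi)\,O[y_\xi(s)] .
\label{limit}
\end{equation}
By uniqueness, $y_\xi$ is the single pulse $y_1$, advanced in time by $\Delta$ and rotated by $\vartheta$, where
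\begin{equation}
\Delta=\Gamma^{-1}\ln|\xi|,\qquad\vartheta=\arg\xi-\Omega\Delta .
\label{shift}
\end{equation}

The proof begins with a speed limit. The initial state $\rho(0)$ has no kinetic energy, and $\sqrt N\,b$ and $\sqrt N\,b^\dag$ map the condensate to unit vectors. Hence $\|\dot\rho(0)\|_1\le C$. The evolution contracts the trace norm, so at all times
\begin{equation}
|\av{\cL O}|\le C\|O\|
\label{speed}
\end{equation}
for bounded $O$.

We next construct limiting distributions, following the Wigner-measure method of Ref.~\cite{AN}. From here on, $Y$ denotes a finite Hermitian linear combination of $A$, $A^\dag$ and the $\sigma_{kl}$, with coefficients independent of $N$. Commutators between such operators have norm $O(1/N)$. On bounded intervals of $s$, the functions $\av{e^{iY}}_{\tau_N+s}$ are uniformly Lipschitz in $s$ by Eq.~(\ref{speed}). Their derivatives of every order with respect to the coefficients are uniformly bounded by Eq.~(\ref{apriori}). Any sequence $N\to\infty$ therefore has a subsequence along which all these functions and derivatives converge.

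Since $e^{iY}e^{iY'}=e^{i(Y+Y')}+O(1/N)$, the limits are positive definite. By the theorems of Bochner and Kolmogorov, they are the characteristic functions of probability measures $\mu_s$ on the coordinates $\cA$ and $\gamma_{lk}$. Expectation values of products of $A$, $A^\dag$, $\sigma_{kl}$ and $e^{iY}$ converge to the corresponding integrals over $\mu_s$. The factors $b$ and $b^\dag$ may be included too, because Eq.~(\ref{apriori}) bounds the mean-square contribution to them from momenta $|k|>K$ by $O(K^{-2})$.

The distribution of each $Y$ under $\mu_s$ is the limit of its spectral distribution, so $\gamma\ge0$ and $\Tr\gamma\le1$ almost surely. For such $\gamma$ one has $\|\tilde\gamma\|_1\le4\sqrt u$, and Eq.~(\ref{apriori}) gives
\begin{equation}
\int\|y\|^2d\mu_s\le Ce^{2\Gamma s}.
\label{decay}
\end{equation}

For the present $Y$, Eq.~(\ref{duhamel}) reduces to $\cL e^{iY}=i(\cL Y)e^{iY}+O(1/N)$ in mean square. Integrating over $s$ and passing to the limit, we obtain the Fourier transform of the continuity equation for the vector field (\ref{mf}). We now use the superposition principle of Ambrosio and Trevisan (Theorem 7.1 of Ref.~\cite{AT}). It concerns a weakly continuous family of probability measures $\mu_s$ on $\mathbb R^\infty$, over a bounded time interval, and a Borel vector field whose components are integrable with respect to $d\mu_s\,ds$. If the continuity equation holds for all smooth test functions of finitely many coordinates, then the $\mu_s$ are the time marginals of a probability measure on integral curves of the field.

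In our case these curves remain in the closed set $\gamma\ge0$, $\Tr\gamma\le1$, and they solve Eqs.~(\ref{mf}) entry by entry. Duhamel's formula shows that they are trajectories of the flow. Thus $\mu_s$ is the image of $\mu_0$ under the flow.

It remains to identify the trajectories. By Eq.~(\ref{decay}), almost all of them satisfy
\begin{equation}
\int_{-\infty}^0e^{-3\Gamma s/2}\|y(s)\|^2ds<\infty .
\label{past}
\end{equation}
In particular, $y(s')\to0$ along some sequence $s'\to-\infty$. The spectrum of $\gamma$ is conserved, so $\gamma$ is a rank-one projector and $q\gamma q=q\tilde\gamma^2q$. We substitute this identity into the term $\Tr(e^{-i\theta}q\gamma q)$ of the bunching. Equations (\ref{mf}) then take the form $\dot y=Ly+B(y,y)$, with $B$ bounded and bilinear. The linear part $L$ acts as $J$ on $x$, as its complex conjugate on $x^*$, and as free evolution on the other entries of $\tilde\gamma$. For $t\ge0$ we have $\|e^{Lt}\|\le Ce^{\Gamma t}$, and $e^{Lt}$ is uniformly bounded on the subspace $z=0$.

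Since $\dot z-\lambda z=O(\|y\|^2)$, Eq.~(\ref{past}) ensures that $\xi=\lim_{s\to-\infty}e^{-\lambda s}z(s)$ exists. Let $v_\xi$ be the vector of the unstable eigenspace with $z=\xi$. Its only nonzero entries, apart from their conjugates, are
\[
x=\xi\,(1,-r_-,r_+)/(1-r_-^2+r_+^2).
\]
Writing Duhamel's formula from $s'$ to $s$ and letting $s'\to-\infty$ along the above sequence gives
\begin{equation}
y(s)=e^{Ls}v_\xi+\int_{-\infty}^s\!dt\,e^{L(s-t)}B\big(y(t),y(t)\big).
\label{volterra}
\end{equation}
Together with Eq.~(\ref{past}), this implies $\|y(s)\|=O(e^{\Gamma s})$.

For two such solutions $y$ and $y'$ with the same $\xi$, the quantity $d(s)=\sup_{t\le s}e^{-\Gamma t}\|y(t)-y'(t)\|$ obeys $d(s)\le C'e^{\Gamma s}d(s)$. It therefore vanishes for sufficiently negative $s$, and the solutions coincide. Finally, the limit $N\to\infty$ of Eq.~(\ref{char}) is
\[
\int\exp\!\big[i(w^*e^{-\lambda s}z+\mathrm{c.c.})\big]d\mu_s=\widetilde W(w)+O(e^{\Gamma s}).
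\]
Letting $s\to-\infty$ shows that $\xi$ has the density $W$. In particular, a solution with $\xi\ne0$ exists, and Eq.~(\ref{shift}) generates all the others. The limit does not depend on the subsequence, which completes the proof of Eq.~(\ref{limit}).

Equation (\ref{limit}) gives the full extent of optical control in this regime. No choice of seed alters the shape of the pulse, and the seed acts only on the joint distribution of its timing and phase. That distribution nevertheless retains the entire input state. Indeed, the Gaussian factor in $\widetilde W$ has no zeros, and the map $\xi\mapsto y_\xi(s)$ is one to one.

The control has a sharp limit. Equation (\ref{W}) can be written as $W(\xi)=\pi^{-1}\Tr(\varrho\varrho_\xi)$, where $\varrho_\xi$ is a thermal state of mean occupation $f^2-1$, displaced by $\xi$. Its largest eigenvalue is $f^{-2}$. Hence $W\le1/(\pi f^2)$ for every seed, with equality at the peak for coherent seeds. For a vacuum seed $|\xi|^2$ is exponentially distributed. The pulse delay then has the standard deviation $\pi/(2\sqrt6\,\Gamma)$, as in superfluorescence \cite{PSV,HHKSG}.

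The intensity correlation functions follow as well. Let $I_i$ stand for $|\cA|^2$ or for a population $\gamma_{kk}$, evaluated on $y_\xi(s)$, and let a bar denote the average over $W$. Then
\[
g^{(2)}_{ij}\to\overline{I_iI_j}\big/\big(\,\overline{I_i}\;\overline{I_j}\,\big)
\]
whenever the denominator is nonzero. For a coherent seed $|\alpha\rangle$ and $s\to-\infty$, the three modes of Eq.~(\ref{J}) have $I_i\propto|\xi|^2$, so that $g^{(2)}\to2-|\alpha|^4/(|\alpha|^2+f^2)^2$. This recovers the linear result of Ref.~\cite{MM}, where $f$ is printed in place of $f^2$. For every $s$ and every seed, the limiting correlations satisfy the classical Cauchy-Schwarz inequality.

One might conclude that little entanglement survives saturation, but the opposite is true. We consider
\[
\cE=S(\rho_{\rm at})-S(\varrho),
\]
where $S$ is the von Neumann entropy and $\rho_{\rm at}$ is the reduced state of the atoms. The atoms, the cavity field and the emitted light evolve unitarily together, with total entropy $S(\varrho)$. For a pure seed, $\cE$ is thus the entanglement entropy between the atoms and all of the light. For a mixed seed it is the coherent information, a lower bound on the entanglement of formation. Our second main result is that for every seed, every $\kappa\ge0$ and every real $s$,
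\begin{equation}
\cE(\tau_N+s)\ge[1-o(1)]\ln N .
\label{lower}
\end{equation}

To derive it, we first relate $\cE$ to the Shannon entropy $S_P$ of the total atomic momentum, using the monotonicity of asymmetry \cite{GMS}. By rotational invariance, dephasing the seed in photon number dephases $\rho_{\rm at}$ in $P$. Denoting dephased states by a prime, the monotonicity of relative entropy \cite{Lindblad} gives
\[
S(\rho'_{\rm at})-S(\rho_{\rm at})\le S(\varrho')-S(\varrho).
\]
Since $S(\rho_{\rm at}')\ge S_P$ and $S(\varrho')$ is a finite constant,
\begin{equation}
\cE\ge S_P-C .
\label{asym}
\end{equation}

Equation (\ref{limit}) alone does not bound $S_P$ strongly enough, because $P$ could be confined to a sparse set of integers. We exclude this with a positive-commutator argument in the spirit of Ref.~\cite{Mourre}. The momentum changes at the rate $\cL P=\chi NV$, where $V=i(A^\dag b-Ab^\dag)$. A sparse distribution moving this fast would violate the speed limit (\ref{speed}).

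We first check that $V\ne0$ almost surely under $\mu_s$. For small $\xi$, Eq.~(\ref{volterra}) is a contraction on a small ball in the norm $\sup_{s\le0}e^{-\Gamma s}\|y(s)\|$. By Eq.~(\ref{shift}), $y_\xi$ lies in that ball, so $y_\xi(0)$ is real analytic near $\xi=0$. For any $\xi$ and $s$, the point $y_\xi(s)$ is the image of $y_{\xi e^{-\lambda t}}(0)$ under the flow for time $s+t$. Taking $t$ large shows that $V[y_\xi(s)]$ is real analytic on the whole $\xi$ plane. It is not identically zero, since Eqs.~(\ref{mf}) give
\[
-\chi V=\Big(\frac{d}{ds}+2\kappa\Big)|\cA|^2=2(\Gamma+\kappa)|\cA|^2+O(|\xi|^3),
\]
with $\cA$ of exact order $\xi$. Its zeros thus have zero area, and hence zero weight under $W$.

Now let $E$ be any $N$-dependent set of at most $N/\ln N$ integers, and put $\ell=\lceil\sqrt{\ln N}\,\rceil$. Define
\[
h(k)=\max\Big\{0,1-\frac{{\rm dist}(k,E)}{\ell}\Big\},\quad
\Theta(k)=\sum_{l\le k}h(l),
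\]
and regard both as functions of $P$. Then $\|\Theta\|\le\ell|E|=o(N)$. Since $b$ lowers $P$ by one, we have $[b,\Theta]=bh$ and $\|[b,h]\|\le1/\ell$, and so
\[
\cL\Theta=\chi N\left(hV+iA^\dag[b,h]\right).
\]
Because $\Theta$ commutes with $a^\dag$, Eq.~(\ref{product}) gives
\[
(\cL\Theta)e^{iY}=\cL(\Theta e^{iY})-\Theta\,\cL e^{iY}.
\]
The first term on the right has an expectation value $O(\|\Theta\|)$ by Eq.~(\ref{speed}). So does the second, since $\cL e^{iY}$ is bounded in mean square. Dividing by $N$, we find that at time $\tau_N+s$
\[
\av{hVe^{iY}}=O(\|\Theta\|/N+1/\ell)\to0 .
\]

For any finite linear combination $U$ of the operators $e^{iY}$, we write $\av h=\av{hVU}+\av{h(1-VU)}$ and apply the Schwarz inequality to the second term. This gives
\[
\limsup_{N\to\infty}\av{h}\le\Big[\int|1-VU|^2d\mu_s\Big]^{1/2}.
\]
Trigonometric polynomials are dense in $L^2(V^2d\mu_s)$, and this space contains $1/V$ because $V\ne0$ almost surely. The right-hand side can therefore be made arbitrarily small. As $h=1$ on $E$, the probability that $P$ lies in $E$ tends to zero.

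Finally, we take for $E$ the set of values of $P$ whose probability exceeds $(\ln N)/N$. Every other value carries an information of at least $\ln(N/\ln N)$, so $S_P\ge[1-o(1)]\ln(N/\ln N)$. With Eq.~(\ref{asym}), this proves Eq.~(\ref{lower}).

For $\kappa=0$ the bound is optimal. The Araki-Lieb inequality \cite{AL} bounds $\cE$ by the entropy of the cavity mode, which is at most $1+\ln(1+\bar n)$ with $\bar n=\av{a^\dag a}$. Equation (\ref{apriori}) gives $\bar n\le Ce^{2\Gamma\tau}$. In addition, the conservation of $a^\dag a+P$ and of $H$ gives
\[
\frac{[\bar n-\bar n(0)]^2}{N}\le\sum_j\av{p_j^2}\le C+|\delta|\bar n+2\chi\sqrt{N\bar n},
\]
so that $\bar n\le CN$. Hence, at all times,
\begin{equation}
\cE(\tau)\le\min\{2\Gamma\tau,\ln N\}+C\qquad(\kappa=0).
\label{upper}
\end{equation}
It follows that $\cE(\tau_N+s)/\ln N\to1$. To leading order, the lossless system reaches its largest possible entanglement at saturation, and cannot reach it sooner. This holds for a vacuum seed, a coherent seed of any fixed strength, and even a thermal seed. The loss of Cauchy-Schwarz violation under coherent injection found in Ref.~\cite{MM} therefore entails no leading-order loss of atom-photon entanglement.

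In summary, we have obtained the large-$N$ quantum statistics of the condensate CARL through saturation. The macroscopic fields follow one nonlinear pulse, whose random timing and phase record the quantum state of the injected light. At the same time, atoms and light share at least $[1-o(1)]\log_2N$ bits of entanglement. These results are asymptotic, and we have given no rate of convergence in Eqs.~(\ref{limit}) and (\ref{lower}). They do not cover collisions, an initial momentum spread, or seeds that grow with $N$. For $\kappa>0$ the entanglement includes the light that has left the cavity, and we have proved only the lower bound. The most direct experimental test would be to record, shot by shot, the delay and phase of the pulse in a ring-cavity setup such as that of Ref.~\cite{Slama}. Equations (\ref{W}) and (\ref{shift}) predict their distribution in terms of $\lambda$, $f$ and the seed alone.

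\end{document}
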